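\documentclass[aps,pra,reprint,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\id}{\mathrm{id}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{Non-Markovianity and universal entanglement detection:\\
one ancilla qubit is necessary and sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We show that the propagators of a single eternally non-Markovian,
P-divisible evolution on $2d$ levels detect every entangled state of two
$d$-level systems, bound entangled states included. The dimension is optimal:
with fewer levels, some entangled Werner states escape every P-divisible
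evolution. For each dimension between $d$ and $2d$ we find the detection
threshold of Werner states, exactly for decomposably divisible dynamics and up
to an additive constant for all P-divisible dynamics. For two qubits the exact
critical visibilities are $1/2$, $\sqrt2-1$ and $1/3$ with two, three and four
levels.
\end{abstract}

\maketitle

\section{Introduction}

Memory effects in an open quantum system are commonly described through the
propagators $\Lambda(t,s)$, which carry the state at time $s$ to the state at a
later time $t$. The evolution is called Markovian when all of them are
completely positive (CP), and non-Markovian (NM) otherwise \cite{rhp}. The
mildest NM evolutions are the P-divisible ones, whose propagators are still
positive \cite{cm}. The standard example is the qubit master equation
\begin{equation}\label{hall}
\dot\rho=\frac12\sum_{i=1}^3\gamma_i(\sigma_i\rho\sigma_i-\rho),
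\qquad \vec\gamma=(1,1,-\tanh t),
\end{equation}
of Hall, Cresser, Li and Andersson \cite{hall}. It is called eternally NM
because one rate is negative at every $t>0$.

Positive maps that are not CP are also the basic tool of entanglement detection
\cite{hhh,terhal}. Benatti, Floreanini and Piani used positive semigroups to
detect particular bound entangled states \cite{bfp}, and semigroups have
recently served to generate new positive maps \cite{ekd}. Chanduka
\textit{et al.} \cite{source} proposed eternal non-Markovianity as a means of
detecting entanglement, with the two-qubit Werner states as their example.
Vaishy, Mitra and Bhattacharya \cite{vmb} used the propagators of
Eq.~\eqref{hall} to detect genuine entanglement in noisy three-qubit GHZ states,
and left the higher-dimensional construction open. Later works wrote the
transposition and the Choi map \cite{cbgb}, as well as the projection of the
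Bloch ball onto a disk \cite{mn}, as $\id+\mathcal L$ with $\mathcal L$ of
Lindblad type. The last of these maps detects two-qubit Werner states of
visibility $p>1/2$.

A map of the form $\id+\mathcal L$ need not arise from any evolution, however.
The map that covers the whole entangled range $p>1/3$ in Ref.~\cite{source},
where all three Pauli coefficients equal $1/2$, is $X\mapsto\Tr(X)\I-X$. Its
determinant is $-1$, whereas a propagator has determinant
$\exp\int_s^t\Tr\mathcal L_u\,du>0$ (compare Ref.~\cite{wc}). These works
therefore do not settle how much entanglement actual propagators can detect.

In this article we show that they detect all of it, and we determine the
dimension that this requires. Theorem~1 gives one eternally NM evolution on
$2d$ levels that detects every entangled state on $\C^d\otimes\C^d$, using a
fixed ancilla state and a fixed measurement. Theorem~2 shows that $2d$ cannot be
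lowered, even if the P-divisible evolution and the local preprocessing are
adapted to the state. It also quantifies what can be detected with fewer levels.

Throughout, an evolution on $D$ levels is a family of channels $\Lambda(t,0)$
generated by a master equation
\[
\mathcal L_t(\rho)=-i[H,\rho]+\sum_\alpha\gamma_\alpha
\Big(L_\alpha\rho L_\alpha^\dagger-\tfrac12\{L_\alpha^\dagger L_\alpha,\rho\}\Big),
\]
with $\mathcal L_t$ continuous in $t$. The $L_\alpha$ are traceless and
orthonormal, and $H$, $L_\alpha$, $\gamma_\alpha$ may depend on time. The
propagators $\Lambda(t,s)=\Lambda(t,0)\Lambda(s,0)^{-1}$ are then invertible and
continuous in both times. The evolution is eternally NM if
$\min_\alpha\gamma_\alpha(t)<0$ for all $t>0$.

Section~II defines the detection scheme, constructs the universal evolution and
gives its structural physical approximation. Section~III proves optimality and
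derives the Werner thresholds. Section~IV concludes.

\section{Universal witnessing and structural physical approximation}

We first fix the notation and the meaning of detection by a propagator. We then
build the evolution and explain how its signal can be measured.

\medskip
\noindent\textbf{Positive maps and Choi operators:}
Let $d,D\ge2$, and let $M_d$ be the algebra of $d\times d$ matrices. We write
$T$ for transposition and $\Delta(X)=\Tr(X)\I$, in the dimension given by the
context. On a bipartite space, $\Gamma$ is transposition of the first factor and
$\Tr_1$, $\Tr_2$ are the partial traces. The flip operator on $\C^d\otimes\C^d$
is $F$. For a Haar distributed rank-one projector $\psi$ on $\C^d$,
\begin{equation}\label{haar}
d(d+1)\int\psi\otimes\psi\,d\psi=\I+F .
\end{equation}

A map $\Phi:M_d\to M_D$ has the adjoint $\Phi^*$ and the Choi operator
$C_\Phi=\sum_{ij}\ket i\bra j\otimes\Phi(\ket i\bra j)$. It is CP if and only if
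$C_\Phi\ge0$. For instance, $\Delta\pm T$ is CP because $\I\pm F\ge0$. It is
positive if and only if $C_\Phi$ is block positive, that is, nonnegative on
product vectors. It is decomposable if $\Phi=\Phi_1+\Phi_2\circ T$ with
$\Phi_1,\Phi_2$ CP.

An entanglement witness is a block positive operator that is not positive
semidefinite. A Hermitian operator $\sigma$ lies outside the separable cone if
and only if $\Tr(W\sigma)<0$ for some block positive $W$, which can be
normalized to unit trace \cite{hhh,terhal}.

\medskip
\noindent\textbf{Divisible operations and dynamical tests:}
A time window $[s,t]$ is P-divisible if $\Lambda(v,u)$ is positive for all
$s\le u\le v\le t$. This is the condition under which every short step in the
window gives a valid separability criterion. The window is decomposably
divisible \cite{sz} if all these propagators are decomposable.

\medskip
\noindent\textbf{Definition:} A \textit{$D$-level test} consists of a CP map
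$\mathcal E:M_d\to M_D$, called the encoding, and a P-divisible window $[s,t]$
of an evolution on $D$ levels. It \textit{detects} a state $\rho$ on
$\C^d\otimes\C^d$ if
\[
\big[\id\otimes(\Lambda(t,s)\circ\mathcal E)\big](\rho)\not\ge0 .
\]

No separable state is ever detected. The encoding may contain ancillas and local
filters. CP operations on the first party, or after the window, preserve
positivity and so cannot add detection power.

We will use generators of the form
\[
\mathcal K[\Xi](X)=\Xi(X)-\tfrac12\{\Xi^*(\I),X\},
\]
together with the following standard fact (see, e.g., Refs.~\cite{ekd,sz}).

\medskip
\noindent\textbf{Proposition 1:} If $\Xi_t$ is a continuous family of positive
(decomposable) maps, the propagators of $\mathcal K[\Xi_t]$ are trace preserving
and positive (decomposable).

\begin{proof}
The generator annihilates the trace. The anticommutator alone generates maps
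$X\mapsto NXN^\dagger$. Each term of the Dyson series in $\Xi_t$ is an integral
of products of such maps and of maps $\Xi_u$. The positive maps and the
decomposable maps both form closed convex cones that are stable under
composition.
\end{proof}

\noindent\textbf{A universal evolution:}
Let $D=2d$ and $\C^D=\C^d\otimes\C^2$. Put
\[
\ket\pm=\frac{\ket0\pm i\ket1}{\sqrt2},\qquad
\ket\xi=\frac1{\sqrt d}\sum_{i=1}^d\ket{i}\ket{i}\ket- .
\]
The encoding attaches an ancilla in the state $\ket+$, and the signal of the
window $[s,s+\epsilon]$ is
\[
w_{s,\epsilon}(\rho)=\bra\xi\,[\id\otimes\Lambda(s+\epsilon,s)]
(\rho\otimes\proj+)\,\ket\xi .
\]
Complex conjugation exchanges $\ket+$ and $\ket-$. This use of an extra qubit is
familiar from the real simulation of complex quantum systems \cite{mmg}.

\medskip
\noindent\textbf{Theorem 1:} For every $d$ there is an eternally NM evolution on
$2d$ levels, P-divisible at all times, with the following property. For each
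entangled state $\rho$ on $\C^d\otimes\C^d$ there is a time $s$ such that
$w_{s,\epsilon}(\rho)<0$ for all sufficiently small $\epsilon>0$.

\begin{proof}
\textit{Step 1: a path of witnesses.} The set of witnesses on $\C^d\otimes\C^d$
is path connected. To see this, let $W$ be a witness with $\bra vW\ket v<0$. The
vector $v$ is entangled, so there is a vector $z$ with
\[
\bra v(\proj z)^\Gamma\ket v=\bra z(\proj v)^\Gamma\ket z<0 .
\]
The segment from $W$ to $(\proj z)^\Gamma$ thus consists of witnesses. The
operator $(\proj z)^\Gamma$ is a witness exactly when $z$ is entangled.
Entangled vectors form the complement of a proper complex algebraic subset,
which is path connected. Hence $W$ can be joined to $F$, which corresponds to
$z=\sum_i\ket i\ket i$.

Choose a continuous path of witnesses $W_t$, $t\ge2$, that starts at $W_2=F$ and
passes through a dense sequence of witnesses at $t=3,4,\dots$. Define $\Phi_t$
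on $M_d$ by $C_{\Phi_t^*}=W_t$. Each $\Phi_t$ is positive and not CP, and
$\Phi_2=T$.

\textit{Step 2: the generator.} Let $E_\pm=\I_d\otimes\ket\pm$. For a map $\Phi$
on $M_d$ and a map $\Xi$ on $M_D$, set
\begin{align*}
\widehat\Phi(Y)&=E_-\Phi(E_+^\dagger YE_+)E_-^\dagger,\\
\Xi^\circ(X)&=E_-^\dagger\,\Xi(E_+XE_+^\dagger)E_- .
\end{align*}
Then $\widehat\Phi^\circ=\Phi$, $T^\circ=T$ and $\Delta^\circ=\Delta$. Take
$\mathcal L_t=\mathcal K[\Xi_t]$ with
\[
\Xi_t=\begin{cases}
(1+t)T+\Delta, & 0\le t\le1,\\
(2-t)(2T+\Delta)+(t-1)\widehat T, & 1\le t\le2,\\
\widehat\Phi_t, & t\ge2 .
\end{cases}
\]
This family is continuous, and all propagators are positive by Proposition~1.

\textit{Step 3: complete positivity of $\Lambda(t,0)$.} We have $T^2=\id$,
$T\Delta=\Delta T=\Delta$ and $\Delta^2=D\Delta$. For $t\le1$ this gives
\[
\Lambda(t,0)=e^{-Dt}\big[(1-b_t)\,\id+b_tT+h_t\Delta\big],
\]
where $b_t=(1-e^{-2t-t^2})/2$ and $h_t=(e^{Dt}-1)/D$. This map is CP, because
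$b_t\le t+t^2/2\le h_t$ and $T+\Delta$ is CP. At $t=1$,
\[
\Lambda(1,0)=e^{-D}\big[(1-b_1)\,\id+b_1T\big]\circ(\id+h_1\Delta),
\]
with $h_1\ge1$. By Eq.~\eqref{haar} in dimension $D$,
\[
(\id+\Delta)(X)=D(D+1)\int\Tr(\psi X)\,\psi\,d\psi ,
\]
so $\id+h_1\Delta$ is a measure-and-prepare map. Following such a map by a
positive map only changes the prepared positive operators. Therefore
$\Lambda(t,0)=\Lambda(t,1)\Lambda(1,0)$ is CP for all $t\ge1$ as well. (The idea
of continuing an entanglement breaking channel by positive maps has appeared in
the study of correlation backflow \cite{djbba,krs}.)

\textit{Step 4: eternal non-Markovianity.} Since $E_-^\dagger E_+=0$, terms of
the form $NX+XN^\dagger$ do not contribute to $\mathcal L_t^\circ$. It follows
that $\mathcal L_t^\circ=\Xi_t^\circ$. It also follows that this map would be CP
if all rates $\gamma_\alpha(t)$ were nonnegative. On the antisymmetric subspace
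its Choi operator equals $-t$ for $0<t\le1$, and $-1$ for $1\le t\le2$. For
$t\ge2$ the map is $\Phi_t$, which is not CP. So some rate is negative at every
$t>0$.

\textit{Step 5: detection.} For $s\ge2$ we have
$\Lambda(s+\epsilon,s)^\circ=\epsilon\Phi_s+o(\epsilon)$, because
$\id^\circ=0$. Hence
\begin{equation}\label{signal}
w_{s,\epsilon}(\rho)=\frac\epsilon d\Tr(W_s\rho)+o(\epsilon),
\end{equation}
uniformly in the state $\rho$. If $\rho$ is entangled, some witness has a
negative expectation on it. By density, so does some $W_s$.
\end{proof}

The theorem includes all entangled states with positive partial transpose (PPT).
It does not provide an efficient way to find the time $s$.

\medskip
\noindent\textit{Genuine multipartite entanglement:}
The same evolution covers any number of parties. Divide them into two groups and
embed each group in $\C^d$. For a genuinely multipartite entangled $\rho$,
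convex separation gives an operator $W$ that is negative on $\rho$ and strictly
positive on the compact set of biseparable states. Extended by zero, $W$ is a
witness on $\C^d\otimes\C^d$. Take $W_s$ close to $W$ and $\epsilon$ small. By
Eq.~\eqref{signal}, the signal is then negative on $\rho$ and positive on all
biseparable states. This extends the detection achieved in Ref.~\cite{vmb} to
every genuinely entangled state of finite-dimensional systems.

\medskip
\noindent\textbf{Structural physical approximation:}
A propagator that is not CP cannot be applied physically to an arbitrary input.
As in Refs.~\cite{he,source}, one mixes it with white noise:
\[
\mathcal S=(1-\theta)\Lambda(s+\epsilon,s)+\theta\,\frac{\Delta}{D},
\qquad\theta=\frac{D\nu}{1+D\nu}.
\]
Here $-\nu<0$ is the least eigenvalue of the Choi operator of the propagator.
Thus $\mathcal S$ is a channel and $\theta=O(\epsilon)$. After
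$\id\otimes\mathcal S$ acts on $\rho\otimes\proj+$, the outcome $\xi$ has
probability
\[
(1-\theta)\,w_{s,\epsilon}(\rho)+\frac{\theta}{2d^2}.
\]
A probability below the state-independent value $\theta/(2d^2)$ certifies
entanglement. Every entangled state produces such a probability in some window.

\section{Eternal non-Markovianity and optimal detection}

We now turn to what is possible with fewer than $2d$ levels. Consider the Werner
states \cite{werner}
\[
\rho_x=\frac{x\I-F}{d(xd-1)},\qquad x\ge1,
\]
which are entangled exactly for $x<d$. A test that detects $\rho_x$ also detects
$\rho_{x'}$ for $1\le x'\le x$, and by continuity for $x'$ slightly above $x$.
So there is a threshold $x_{\rm P}(d,D)\le d$ such that $\rho_x$ is detected by
some $D$-level test if and only if $x<x_{\rm P}(d,D)$. Let
$x_{\rm dec}(d,D)\le x_{\rm P}(d,D)$ be the corresponding threshold for
decomposably divisible windows.

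\medskip
\noindent\textbf{Theorem 2:}
\begin{enumerate}
\item[(a)] If $D<2d$, then $x_{\rm P}(d,D)<d$. Together with Theorem~1, this
shows that $D$-level tests detect all entangled states on $\C^d\otimes\C^d$ if
and only if $D\ge2d$.
\item[(b)] If $d\le D\le2d$, then $x_{\rm dec}(d,D)=\tau$, where
\begin{equation}\label{tau}
\tau=\frac{D+1+\sqrt{(D+1)^2-8(D-d)}}4 .
\end{equation}
For $d=2$, also $x_{\rm P}(2,D)=\tau$.
\item[(c)] If $d\le D\le 2d$, then
\[
\frac D2\le\tau\le x_{\rm P}(d,D)\le\frac D2+13 .
\]
\end{enumerate}

When $d\le D\le2d$ we use the abbreviations
\[
k=D-d,\quad r=2d-D,\quad f(x)=\frac kx+\frac r{2x-1}.
\]
Thus $r+k=d$ and $r+2k=D$. On $[1,\infty)$ the function $f$ decreases from $d$
to $0$. The equation $f(x)=1$ reads $2x^2-(D+1)x+k=0$, so $\tau$ is its unique
solution with $x>1$. From $0\le8k\le4D$ we get $D/2\le\tau\le(D+1)/2$.

We first exhibit an evolution that reaches $\tau$, and then prove the three
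upper bounds.

\medskip
\noindent\textbf{An optimal eternally NM evolution:}
On $M_D$ consider
\begin{equation}\label{model}
\mathcal L_t=\frac{\mathcal K[T+q\Delta]}{2+Dq},\qquad q=e^{-t}.
\end{equation}

\noindent\textbf{Proposition 2:} Equation~\eqref{model} generates an eternally
NM, decomposably divisible evolution. If $d\le D\le2d$, its propagators detect
every $\rho_x$ with $x<\tau$, with a fixed isometric encoding.

\begin{proof}
The generator annihilates $\I$. It has eigenvalue $-Dq/(2+Dq)$ on traceless
symmetric matrices and $-1$ on antisymmetric matrices. Integrating gives
\[
\Lambda(t,0)=q\,\id+\frac{1-q}{D+2}(\id+T+\Delta),
\]
which is CP. The propagators are decomposable by Proposition~1.

Take an orthonormal Hermitian basis $\{G_a\}$ that contains $\I/\sqrt D$ and
whose elements are symmetric or antisymmetric. Then $\Delta(X)=\sum_aG_aXG_a$
and $T(X)=\sum_aG_aXG_a^T$. The rates are therefore $(q\pm1)/(2+Dq)$, and
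$D(D-1)/2$ of them are negative at every $t>0$.

The eigenvalues above show that $\Lambda(2s,s)\to\Pi=(\id+T)/2$ as
$s\to\infty$. Since detection is an open condition, it suffices to treat $\Pi$.
Encode by the isometry $\ket i\mapsto\ket{e_i}$, where $\ket{e_i}=\ket i$ for
$i\le r$ and
\[
\ket{e_{r+l}}=\frac{\ket{r+2l-1}+i\ket{r+2l}}{\sqrt2},\qquad1\le l\le k .
\]
Then $\langle\bar e_i|e_j\rangle=n_i\delta_{ij}$, where the bar denotes complex
conjugation, $n_i=1$ for $i\le r$, and $n_i=0$ otherwise. The encoding followed
by $\Pi$ sends $\ket j\bra i$ to
$(\ket{e_j}\bra{e_i}+\ket{\bar e_i}\bra{\bar e_j})/2$.

Let $\sigma$ be the resulting image of $x\I-F$. For real $c_i$ and
$\ket\zeta=\sum_ic_i\ket i\ket{\bar e_i}$ we find
\[
2\bra\zeta\sigma\ket\zeta=\sum_ic_i^2\,[x+n_i(x-1)]-\Big(\sum_ic_i\Big)^2 .
\]
With $c_i=1/[x+n_i(x-1)]$ this equals $f(x)-f(x)^2$, which is negative for
$x<\tau$.
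\end{proof}

\noindent\textbf{The state at an intermediate time:}
All the upper bounds come from examining the state inside the window. For a
unital positive map $\beta:M_d\to M_D$, define
\begin{gather*}
J_\beta=(\id\otimes\beta)(F)=C_\beta^\Gamma,\\
\lambda(\beta)=\lambda_{\max}(J_\beta),\qquad
\mu(\beta)=\lambda_{\max}(C_\beta).
\end{gather*}
The identity map has $(\lambda,\mu)=(1,d)$ and the transposition has
$(\lambda,\mu)=(d,1)$. A successful test must raise $\lambda$ continuously above
$x$ without ever making the state separable. We will see that this forces
$\lambda$ and $\mu$ to be large at the same moment, which requires many levels.

If $\{G_a\}$ is an orthonormal Hermitian basis of $M_d$, then
$J_\beta=\sum_aG_a\otimes\beta(G_a)$ and $C_\beta=\sum_aG_a^T\otimes\beta(G_a)$.
Kadison's inequality \cite{kadison} states that $\beta(X)^2\le\beta(X^2)$ for
Hermitian $X$. As $\sum_aG_a^2=d\,\I$, it gives
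\begin{equation}\label{kad}
\Tr_1J_\beta^2=\Tr_1C_\beta^2=\sum_a\beta(G_a)^2\le d\,\I .
\end{equation}

\noindent\textbf{Proposition 3:} Suppose that a $D$-level test detects $\rho_x$,
and let $1\le y\le x$. Then there is a unital positive map $\beta:M_d\to M_D$
with $\lambda(\beta)=y$ such that $x\I-J_\beta$ is not separable. In particular,
\begin{equation}\label{sepviol}
\Tr(WJ_\beta)>x
\end{equation}
for some block positive $W$ of unit trace. If the window is decomposably
divisible, then $\beta$ can be chosen decomposable with $\mu(\beta)>x$.

\begin{proof}
Adding a small positive multiple of $X\mapsto\Tr(X)\I_D$ to $\mathcal E$ does
not spoil detection, so we may assume $\mathcal E(\I)>0$. For $u\in[s,t]$ put
$\mathcal E_u=\Lambda(u,s)\circ\mathcal E$ and $N_u=\mathcal E_u(\I)$. An
invertible positive map sends interior points of the positive cone to interior
points, so $N_u>0$. Hence
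\[
\beta_u(X)=N_u^{-1/2}\mathcal E_u(X)N_u^{-1/2}
\]
is a continuous family of unital positive maps. The operator
$\sigma_u=(\id\otimes\mathcal E_u)(x\I-F)$ satisfies
\[
\sigma_u=(\I\otimes N_u^{1/2})(x\I-J_{\beta_u})(\I\otimes N_u^{1/2}).
\]
Since $\beta_s$ is CP and $F\le\I$, we have $\lambda(\beta_s)\le1$. Since
$\sigma_t\not\ge0$, we have $\lambda(\beta_t)>x$. Choose $u$ with
$\lambda(\beta_u)=y$, and set $\beta=\beta_u$.

If $x\I-J_\beta$ were separable, $\sigma_u$ would be separable too. Then
$\sigma_t=[\id\otimes\Lambda(t,u)](\sigma_u)$ would be positive, a
contradiction.

For a decomposably divisible window, both $\beta$ and $\Lambda(t,u)$ are
decomposable. If $\mu(\beta)\le x$, then $\sigma_u$ is positive and PPT, which
again gives $\sigma_t\ge0$.
\end{proof}

\noindent\textbf{Necessity of $2d$ levels:}
The next proposition describes the limiting case $x=d$.

\medskip
\noindent\textbf{Proposition 4:} Let $\beta:M_d\to M_D$ be unital and positive.
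\begin{enumerate}
\item[(i)] If $\Tr(WJ_\beta)\ge d$ for a block positive $W$ of unit trace, then
$\lambda(\beta)\ge d$ or $\mu(\beta)\ge d$.
\item[(ii)] If $\lambda(\beta)\ge d$ and $\mu(\beta)\ge d$, then $D\ge2d$.
\end{enumerate}

\begin{proof}
(i) Write $W=(\id\otimes\alpha)(F)$ with $\alpha$ a positive map, and let
$\omega=\alpha(\I)$, so that $\Tr\omega=1$. By Eq.~\eqref{haar},
\[
d(d+1)\!\int\!\Tr\big[\alpha(\psi)(\I-\beta(\psi))\big]d\psi=d-\Tr(WJ_\beta).
\]
The right side is at most zero, while the integrand is continuous and
nonnegative. So the integrand vanishes for every $\psi$.

Let $\psi_1,\dots,\psi_d$ be the projectors of an orthonormal basis. Since
$\sum_i\beta(\psi_i)=\I$, we get $\Tr[\beta(\psi_i)\alpha(\psi_j)]=0$ for
$i\ne j$. Positivity of both factors then gives
$\beta(\psi_i)\alpha(\psi_j)=\delta_{ij}\alpha(\psi_j)$. Applying this to an
eigenbasis of a Hermitian $X$ yields
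\[
\beta(X)\omega=\alpha(X),\qquad
\beta(X)^2\omega=\alpha(X^2)=\beta(X^2)\omega .
\]
As $\alpha(X)$ is Hermitian, $\beta(X)$ commutes with $\omega$. On the support
of $\omega$, the map $\beta$ is therefore a unital Jordan $*$-homomorphism.

Every such map on $M_d$ is the direct sum of a $*$-homomorphism and a
$*$-antihomomorphism \cite{jr}. Up to a unitary, $\beta$ thus has $\id$ or $T$
as a direct summand. The first case gives $\mu(\beta)\ge d$, and the second
gives $\lambda(\beta)\ge d$.

(ii) Write a unit top eigenvector of $C_\beta$ as $\sum_i\ket i\otimes R\ket i$,
where $R:\C^d\to\C^D$ has Hilbert--Schmidt norm $\|R\|_2=1$. Then
$\mu(\beta)=\sum_a\Tr[R^\dagger\beta(G_a)RG_a]$, and Eq.~\eqref{kad} gives
\[
\sum_a\|\beta(G_a)R-RG_a\|_2^2\le2d-2\mu(\beta)\le0 .
\]
Hence $\beta(X)R=RX$ for all $X$. The same argument for $J_\beta$ gives $S\ne0$
with $\beta(X)S=SX^T$. The kernels of $R$ and $S$ are invariant under all of
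$M_d$, so both maps are injective.

The matrix $Q=R^\dagger S$ satisfies $XQ=R^\dagger\beta(X)S=QX^T$. Consequently
\[
XYQ=QX^TY^T=YXQ
\]
for all $X,Y$. Commutators span the traceless matrices, and these include an
invertible matrix, so $Q=0$. The ranges of $R$ and $S$ are thus orthogonal
$d$-dimensional subspaces of $\C^D$.
\end{proof}

\begin{proof}[Proof of Theorem 2(a)]
Suppose that every $\rho_x$ with $x<d$ is detected by some $D$-level test. The
unital positive maps form a compact set, and so do the block positive operators
of unit trace. Fix $y\in[1,d)$ and let $x\uparrow d$ in Proposition~3. A limit
point gives $\beta$ and $W$ with $\lambda(\beta)=y<d$ and $\Tr(WJ_\beta)\ge d$.
By Proposition~4(i), $\mu(\beta)\ge d$.

Now let $y\uparrow d$. A limit point of these maps has $\lambda=d$ and
$\mu\ge d$. Proposition~4(ii) then gives $D\ge2d$.
\end{proof}

\noindent\textbf{The exact threshold:}
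For decomposable maps, Proposition~4(ii) has a sharp quantitative form.

\medskip
\noindent\textbf{Proposition 5:} Let $d\le D\le2d$, and let $\beta:M_d\to M_D$
be unital and decomposable. Then $\min\{\lambda(\beta),\mu(\beta)\}\le\tau$.

\begin{proof}
Write $C_\beta=Y+Z^\Gamma$ with $Y,Z\ge0$, so that $J_\beta=Z+Y^\Gamma$. Let
$P=\Tr_1Y$. By unitality $\Tr_1Z=\I-P$, so the eigenvalues of $P$ satisfy
$1\ge p_1\ge\dots\ge p_D\ge0$. Applying the CP map $\Delta-T$ to the first
factor of $Z$ gives
\begin{equation}\label{zbound}
Z^\Gamma\le\I\otimes(\I-P).
\end{equation}

The function $\varphi(p)=p/(\tau-1+p)$ is increasing and concave on $[0,1]$. Put
$N=(\tau-1)\I+P$ and
\[
Y'=(\I\otimes N^{-1/2})\,Y\,(\I\otimes N^{-1/2}),
\]
so that $\Tr_1Y'=\varphi(P)$. A top eigenvector of $Y'$ has Schmidt rank at most
$d$. It therefore lies in the range of $\I\otimes Q$ for some projector $Q$ of
rank $d$. Since $Y'\ge0$,
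\[
\lambda_{\max}(Y')\le\Tr[Y'(\I\otimes Q)]\le\sum_{i=1}^d\varphi(p_i)=:S_1 .
\]
If $S_1\le1$, then $Y\le\I\otimes N$, and Eq.~\eqref{zbound} gives
$\mu(\beta)\le\tau$. Exchanging the roles of $Y$ and $Z$, we likewise get
$\lambda(\beta)\le\tau$ if
\[
S_2:=\sum_{i=k+1}^D\varphi(1-p_i)\le1 .
\]

The $r$ indices with $k<i\le d$ occur in both sums. By concavity each of them
contributes at most $2\varphi(1/2)=2/(2\tau-1)$ to $S_1+S_2$. The other $2k$
indices occur once, and each contributes at most $\varphi(1)=1/\tau$. Thus
$S_1+S_2\le2f(\tau)=2$, and one of the two conditions holds.
\end{proof}

\begin{proof}[Proof of Theorem 2(b)]
Proposition~2 gives $x_{\rm dec}\ge\tau$. Suppose that a decomposably divisible
window detects $\rho_x$ with $x>\tau$. Proposition~3 with $y=x$ gives a
decomposable $\beta$ with $\lambda(\beta)=x$ and $\mu(\beta)>x$. This
contradicts Proposition~5.

Now let $d=2$. If $D=4$, then $\tau=d$ and the claim is immediate. If $D\le3$,
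every positive map $M_2\to M_D$ is decomposable \cite{stormer,woronowicz}, and
every PPT state on $\C^2\otimes\C^D$ is separable \cite{hhh}. For an arbitrary
test, the map $\beta$ of Proposition~3 with $y=x$ is then decomposable, and the
positive, nonseparable operator $x\I-J_\beta$ is not PPT. So $\mu(\beta)>x$, and
$x>\tau$ leads to the same contradiction.
\end{proof}

\noindent\textbf{Indecomposable propagators:}
For general P-divisible windows we must bound the left side of
Eq.~\eqref{sepviol} for arbitrary witnesses. We use a three-operator analogue of
the inequality $\|W\|_2\le\Tr W$, which is the dual form of the separable ball
of Gurvits and Barnum \cite{gb}. Trace inequalities derived from permutation
operators are studied systematically in Ref.~\cite{huber}.

\medskip
\noindent\textbf{Proposition 6:} Let $W_1,W_2,W_3$ be block positive on
$\C^d\otimes\C^D$. Put $t_i=\Tr W_i$, $A_i=\Tr_2W_i$ and $B_i=\Tr_1W_i$. Then
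$\|W_i\|_2\le t_i$, and
\begin{align}
&t_1\Tr(W_2W_3)+t_2\Tr(W_1W_3)+t_3\Tr(W_1W_2)\nonumber\\
&\ \le t_1t_2t_3+2\re\big[\Tr(W_1W_2W_3)
+\Tr(W_1^\Gamma W_2^\Gamma W_3^\Gamma)\nonumber\\
&\hspace{2.1cm}+\Tr(A_1A_2A_3)+\Tr(B_1B_2B_3)\big].\label{three}
\end{align}

\begin{proof}
For $n$ block positive operators and $\pi,\pi'\in S_n$, let
\[
m(\pi,\pi')=\Tr\big[(U_\pi\otimes U_{\pi'})(W_1\otimes\dots\otimes W_n)\big].
\]
Here $U_\pi$ permutes the $n$ copies of $\C^d$, and $U_{\pi'}$ permutes those of
$\C^D$. Let $P_+$ and $P_-$ be the symmetric and antisymmetric projectors.

The projector $P_+$ is a positive multiple of $\int\psi^{\otimes n}d\psi$, and
$\Tr_1[(\psi\otimes\I)W_i]\ge0$ by block positivity. So $\bigotimes_iW_i$ has
nonnegative trace against $P_+\otimes P_-$. The same holds for $P_-\otimes P_+$.
In the sum of these two inequalities, pairs of permutations with opposite signs
cancel, which leaves
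\[
\sum_{\pi,\pi'\ \rm odd}m(\pi,\pi')\le\sum_{\pi,\pi'\ \rm even}m(\pi,\pi').
\]
For $n=2$ and two copies of $W_i$, this is $\Tr W_i^2\le t_i^2$.

For $n=3$, the nine even terms give the right side of Eq.~\eqref{three}. Indeed,
the pair of identities gives $t_1t_2t_3$. Equal three-cycles give
$\Tr(W_1W_2W_3)$ and its conjugate, and opposite three-cycles give the same
traces with partial transposes. A three-cycle paired with the identity gives the
terms with marginals.

Among the odd terms, the three with $\pi=\pi'$ give the left side of
Eq.~\eqref{three}. The other six equal $\Tr[W_i(A_j\otimes B_l)]$ with
$\{i,j,l\}=\{1,2,3\}$. They are nonnegative, because $A_j,B_l\ge0$, and can be
dropped.
\end{proof}

\begin{proof}[Proof of Theorem 2(c)]
Only the last inequality remains. Let $\rho_x$ be detected, with $x\ge D/2$.
Take $\beta$ and $W$ from Proposition~3 with $y=D/2$, and let $v$ be a unit
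vector with $J_\beta v=(D/2)v$. Apply Proposition~6 to
\[
W_1=W,\qquad W_2=J_\beta,\qquad W_3=\proj v .
\]
Here $t_1=t_3=1$, $t_2=D$, $B_2=\I$ and $\Tr(W_2W_3)=D/2$. By the choice of $y$,
the terms $t_2\Tr(W_1W_3)$ and $2\re\Tr(W_1W_2W_3)$ both equal $D\bra vW\ket v$
and cancel. Therefore
\begin{align*}
\Tr(WJ_\beta)\le\frac D2&+2|\Tr(W^\Gamma C_\beta W_3^\Gamma)|\\
&+2|\Tr(A_1A_2A_3)|+2\Tr(B_1B_3).
\end{align*}

Let $\eta$ be the common operator norm of $A_3$ and $B_3$. Taking the partial
trace of $J_\beta^2\ge(D/2)^2W_3$ and using Eq.~\eqref{kad} gives
$\eta\le4d/D^2$. Since $A_1$ and $B_1$ are states and $0\le A_2\le D\,\I$,
\[
|\Tr(A_1A_2A_3)|\le D\eta,\qquad\Tr(B_1B_3)\le\eta .
\]
The Schmidt decomposition of $v$ gives
$(W_3^\Gamma)^2=A_3^T\otimes B_3\le\eta\,\I\otimes B_3$. Also
$\|W^\Gamma\|_2=\|W\|_2\le1$. The Cauchy--Schwarz inequality and
Eq.~\eqref{kad} now yield
\[
|\Tr(W^\Gamma C_\beta W_3^\Gamma)|^2\le\Tr[C_\beta^2(W_3^\Gamma)^2]\le\eta d .
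\]
Combining these estimates,
\[
x<\Tr(WJ_\beta)\le\frac D2+\frac{12d}D+\frac{8d}{D^2}.
\]
Since $d\le D$, this is at most $D/2+13$ when $D\ge8$. For $D<8$ the claim
follows from $x_{\rm P}\le d<8$.
\end{proof}

\noindent\textit{Two-qubit Werner states:}
We return to the example of Ref.~\cite{source}. The state
$p\proj{\psi^-}+(1-p)\I/4$ equals $\rho_x$ with $p=1/(2x-1)$. Theorem~2(b) gives
the exact range of $p$ that P-divisible dynamics can detect:
\[
\begin{array}{c|c|c}
\ D\ &\tau&\ \text{detected if and only if}\ \\ \hline
2&3/2&p>1/2\\
3&\ 1+1/\sqrt2\ &p>\sqrt2-1\\
4&2&p>1/3
\end{array}
\]
All three ranges are attained by Eq.~\eqref{model}. For $D=2$ its rates are
$\frac12,\frac12,-\frac12\tanh(t/2)$, so it is the model \eqref{hall} up to the
unit of time and a relabelling of the axes. Its limiting propagator is the
projection map, for which Ref.~\cite{mn} found the range $p>1/2$. The table
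shows that no P-divisible qubit evolution does better, even after local
filtering, and that the full entangled range needs four levels.

\section{Conclusion}

We have shown that one eternally NM evolution, acting on one party and an
ancilla qubit, detects every entangled state of two $d$-level systems. Through
the structural physical approximation, the test amounts to comparing a single
probability with a state-independent threshold. No P-divisible scheme on fewer
than $2d$ levels is universal. With $d\le D\le2d$ levels, the entangled Werner
range $x<d$ can be detected precisely up to $x=D/2+O(1)$.

Equation~\eqref{tau} gives this threshold exactly for all decomposably divisible
dynamics, and for all P-divisible dynamics when $d=2$. For $d\ge3$ it remains
open whether indecomposable propagators can exceed it; by Theorem~2(c) any gain
is bounded independently of the dimension. Our upper bounds assume that the
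window is P-divisible, and they do not cover windows in which positivity is lost
and later regained.

\end{document}
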